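\documentclass{amsart}
\usepackage{a4wide, amsmath, amssymb, enumerate, booktabs}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\genset}[1]{\langle#1\rangle}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\CA}{\operatorname{CA}}
\newcommand{\ICA}{\operatorname{ICA}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}

\title[The rank of the monoid of cellular automata]
{The rank of the monoid of cellular automata over a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a finite group and let $A$ be a finite alphabet. The cellular
automata over $A^G$ are the maps $A^G\to A^G$ that commute with the shift action
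of $G$. They form a monoid $\CA(G;A)$.

In 2016 Castillo-Ramirez and Gadouleau asked for the least size of a generating
set of this monoid. Apart from special cases, only bounds have been available,
even when $G$ is cyclic.

We answer their question for every $G$ and $A$, by a formula in the subgroups of
$G$. The key fact is that, when $G$ is non-trivial, the group of invertible
cellular automata needs no more generators than its abelianisation. We also find
the rank of the monoid of equivariant transformations of an arbitrary finite
$G$-set, that is, of the centraliser of a permutation group in the full
transformation monoid.

Some further problems are proposed in the last section.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{rank} of a monoid $M$, written $\rank M$, is the smallest number of
elements that generate $M$ as a monoid. For a finite group this is the usual
minimum number of generators. On a finite set with at least three points, the
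symmetric group has rank $2$ and the full transformation monoid has rank $3$;
see \cite{howie}. Much less is immediate once the maps are required to respect
some structure on the set. Here that structure is a group action.

In \cite[Problem 1]{cg2}, Castillo-Ramirez and Gadouleau asked for the rank of
the monoid of cellular automata over an arbitrary finite group $G$ and finite
alphabet. They found it in \cite{cg1} when $G$ is cyclic of order $p$, $2^k$ or
$2^kp$, with $p$ an odd prime, and gave bounds for the other cyclic groups. The
relative rank modulo the group of units was computed for abelian groups in
\cite{cg2}, for groups whose subgroups are all normal in \cite{cg3}, and for all
finite $G$-sets by Castillo-Ramirez and Ruiz-Medina \cite{cr}. What remained was
the group of units. Bounds for its rank were obtained in \cite{cs} and \cite{c},
and recently for general $G$-sets in \cite{rlr}. In this paper we determine this
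rank exactly, and so solve the problem.

Throughout, $G$ is a finite group, and maps and groups act on the right. If $X$
is a non-empty finite $G$-set, then $\End_G(X)$ is the monoid of maps $f:X\to X$
with $(xg)f=(xf)g$ for all $x\in X$ and $g\in G$. Its group of units is
$\Aut_G(X)$. For a finite set $A$, the group $G$ acts on the set $A^G$ of
functions $x:G\to A$ by letting $xg$ take at $h$ the value that $x$ takes at
$hg^{-1}$. Since $G$ is finite, the cellular automata over $A^G$ are exactly the
equivariant maps, so that
$$\CA(G;A)=\End_G(A^G)\qquad\text{and}\qquad \ICA(G;A)=\Aut_G(A^G).$$
For a finite group $W$ and a prime $p$, let $r_p(W)$ be the largest $r$ such
that $C_p^r$ is a quotient of $W$.

Our solution is as follows.

\begin{theorem}\label{th:main}
Let $G$ be a non-trivial finite group and let $A$ be a finite set with
$|A|\geq2$. Then
\begin{align*}
\rank \ICA(G;A)&=\max\{s_2+c-\kappa,\ s_3,\ s_5,\ s_7,\ \ldots\},\\
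\rank \CA(G;A)&=\max\{s_2+c-\kappa,\ s_3,\ s_5,\ s_7,\ \ldots\}+b-\kappa,
\end{align*}
where
\begin{itemize}
\item $c$ is the number of conjugacy classes of subgroups of $G$;
\item $b$ is the number of conjugacy classes of pairs $(H,K)$ with
  $H\leq K\leq G$;
\item for a prime $p$, $s_p$ is the sum of $r_p(N_G(H)/H)$ over one subgroup $H$
  from each conjugacy class;
\item $\kappa$ is the number of subgroups of index $2$ in $G$ if $|A|=2$, and
  $\kappa=0$ if $|A|\geq3$.
\end{itemize}
\end{theorem}

Some values are listed in Figure \ref{ranktable}. The maximum need not be
attained at the prime $2$: for $G=C_3^3$ it is $s_3=42$.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{lrrrrrrr}
\toprule
 & & & & \multicolumn{2}{c}{$\rank\ICA(G;A)$} &
   \multicolumn{2}{c}{$\rank\CA(G;A)$}\\
$G$ & $c$ & $s_2$ & $b$ & $|A|=2$ & $|A|\geq3$ & $|A|=2$ & $|A|\geq3$\\
\midrule
$C_2$                 & 2  & 1  & 3   & 2  & 3  & 4   & 6\\
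$C_3$, $C_5$, $C_7$   & 2  & 0  & 3   & 2  & 2  & 5   & 5\\
$C_4$                 & 3  & 2  & 6   & 4  & 5  & 9   & 11\\
$C_2^2$               & 5  & 5  & 12  & 7  & 10 & 16  & 22\\
$C_6$, $S_3$          & 4  & 2  & 9   & 5  & 6  & 13  & 15\\
$C_8$                 & 4  & 3  & 10  & 6  & 7  & 15  & 17\\
$C_4\times C_2$, $D_8$& 8  & 9  & 26  & 14 & 17 & 37  & 43\\
$Q_8$                 & 6  & 7  & 18  & 10 & 13 & 25  & 31\\
$C_2^3$               & 16 & 24 & 66  & 33 & 40 & 92  & 106\\
$C_3^3$               & 28 & 0  & 133 & 42 & 42 & 175 & 175\\
$A_5$                 & 9  & 3  & 32  & 12 & 12 & 44  & 44\\
\bottomrule
\end{tabular}
\caption{The ranks for the groups of orders $2$ to $8$, and for two larger
groups.}\label{ranktable}
\end{center}
\end{figure}

For a general $G$-set the abelianisation no longer decides the rank, and we need
two more invariants. If $Q$ is a finite group, let $h_d(Q)$ be the number of
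normal subgroups of the free group of rank $d$ with quotient isomorphic to $Q$.
This is the number of generating $d$-tuples of $Q$ divided by $|\Aut Q|$; see
\cite{hall}. If $S$ is a non-abelian finite simple group, let $n_S(W)$ be the
number of normal subgroups of $W$ with quotient isomorphic to $S$.

\begin{theorem}\label{th:general}
Let $X$ be a non-empty finite $G$-set, and let $H_1,\ldots,H_n$ represent the
conjugacy classes of point stabilisers. Put $W_i=N_G(H_i)/H_i$, and let $m_i$ be
the number of orbits whose stabilisers are conjugate to $H_i$. Let $b(X)$ be the
number of conjugacy classes of pairs $(H,K)$ of point stabilisers with
$H\leq K$, and let $\kappa(X)$ be the number of $i$ with $m_i=1$. Then
$$\rank\End_G(X)=\rank\Aut_G(X)+b(X)-\kappa(X).$$
If $\Aut_G(X)$ is not cyclic, its rank is the least $d\geq2$ for which the
following hold for all odd primes $p$, all non-abelian finite simple groups $S$,
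and all $j$:
\begin{enumerate}[\rm (i)]
\item $\sum_i r_2(W_i)+|\{i:m_i\geq2\}|\leq d$ and $\sum_i r_p(W_i)\leq d$;
\item $\sum_{i:\,m_i=1}n_S(W_i)\leq h_d(S)$;
\item $\rank W_j\leq m_j(d-1)+1$;
\item if $m_j\geq3$, then $n_S(W_j)\leq h_{m_j(d-1)+1}(S)-h_d(S)$;
\item if $m_j=2$, then $r_p(W_j)\leq d-1$ and
$$2n_S(W_j)\leq h_{2d-1}(S)-h_d(S)-\frac{1}{2^d-1}\sum_Q h_d(Q),$$
where $Q$ runs over the isomorphism types of groups with $S<Q\leq\Aut S$ and
$|Q:S|=2$.
\end{enumerate}
\end{theorem}

The \emph{relative rank} $\rank(M:U)$ of a submonoid $U$ of $M$ is the smallest
number of elements that generate $M$ together with $U$. A product of
transformations of a finite set is bijective only if every factor is, and
therefore
\begin{equation}\label{eq:split}
\rank\End_G(X)=\rank\Aut_G(X)+\rank(\End_G(X):\Aut_G(X)).
\end{equation}
Accordingly, the two theorems follow from three computations:
\begin{itemize}
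\item the rank of $\Aut_G(X)$ (Section \ref{section-wreath});
\item the rank of $\ICA(G;A)$ (Section \ref{section-ica});
\item the equality $\rank(\End_G(X):\Aut_G(X))=b(X)-\kappa(X)$
  (Section \ref{section-rel-rank}).
\end{itemize}
The third is the theorem of \cite{cr}, of which we include a short proof. We do
not use the classification of the finite simple groups.

The cases left out of Theorem \ref{th:main} are familiar. If $|A|=1$, then
$\CA(G;A)$ is trivial. If $G=1$, then $\CA(G;A)$ is the full transformation
monoid on $A$.

\section{The rank of direct products of wreath products}\label{section-wreath}

We write the elements of $W\wr S_m$ as $(w_1,\ldots,w_m)\sigma$, with the
multiplication
$$(w_i)\sigma\cdot(v_i)\tau=(w_iv_{i\sigma})\sigma\tau.$$
A group is \emph{$d$-generated} if its rank is at most $d$. Unless they are said
to be free, or are subgroups of a free group, all groups below are finite.

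An automorphism of a $G$-set permutes the orbits of each isomorphism type, and
the automorphism group of one orbit with stabiliser $H$ is $N_G(H)/H$. This
gives the following standard decomposition; see \cite{cg3,cr}.

\begin{lemma}\label{lem:structure}
In the notation of Theorem \ref{th:general},
$$\Aut_G(X)\cong(W_1\wr S_{m_1})\times\cdots\times(W_n\wr S_{m_n}).$$
\end{lemma}

The rank of a product of this shape was found by Ara\'ujo, Bentz, Mitchell and
Schneider \cite{abms} when the $W_i$ are symmetric groups. They bound it below
by an elementary abelian quotient, and above by studying subdirect products and
merging commuting generators of coprime orders. We use the same devices,
together with two classical results.

Let $R(W)$ be the intersection of the maximal normal subgroups of $W$, with
$R(1)=1$, and put $\overline W=W/R(W)$. The first result goes back to Hall
\cite{hall}.

\begin{lemma}\label{lem:hall}
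\begin{enumerate}[\rm (a)]
\item Let $\phi_1,\ldots,\phi_k$ be homomorphisms from any group $E$ to a
  non-abelian simple group $S$. Then $(\phi_1,\ldots,\phi_k):E\to S^k$ is
  surjective if and only if every $\phi_i$ is surjective and their kernels are
  distinct.
\item We have $\overline W\cong\prod_pC_p^{r_p(W)}\times\prod_SS^{n_S(W)}$,
  where $p$ runs over the primes and $S$ over the non-abelian simple groups.
\item The group $\prod_pC_p^{a_p}\times\prod_SS^{a_S}$ is $d$-generated if and
  only if $a_p\leq d$ for all $p$ and $a_S\leq h_d(S)$ for all $S$.
\end{enumerate}
\end{lemma}

The second is Gasch\"utz's lemma \cite{gaschutz}.

\begin{lemma}\label{lem:gaschutz}
If $W$ is $d$-generated and $N$ is a normal subgroup of $W$, then every
epimorphism from a free group of rank $d$ onto $W/N$ lifts to an epimorphism
onto $W$.
\end{lemma}

The next two lemmas, on direct products, are also essentially known; compare
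\cite{thevenaz,wiegold}. We prove them in the form in which they are needed.

\begin{lemma}\label{lem:subdirect}
Suppose that $K\leq\Gamma_1\times\cdots\times\Gamma_n$ projects onto every
$\Gamma_i$ and maps onto
$\overline{\Gamma_1}\times\cdots\times\overline{\Gamma_n}$. Then
$K=\Gamma_1\times\cdots\times\Gamma_n$.
\end{lemma}
\begin{proof}
By induction on $n$, we may assume that $K$ projects onto
$\Delta=\Gamma_1\times\cdots\times\Gamma_{n-1}$. Suppose that
$K\neq\Delta\times\Gamma_n$. By Goursat's lemma, there are a simple group $S$,
possibly abelian, and epimorphisms $\phi:\Delta\to S$ and $\chi:\Gamma_n\to S$
such that $u\phi=v\chi$ for all $(u,v)\in K$.

For $i<n$, the subgroup $\Gamma_i\phi$ is normal in $S$, so it is $1$ or $S$. In
both cases $\phi$ is trivial on $R(\Gamma_i)$. Also $\chi$ is trivial on
$R(\Gamma_n)$. Since $K$ maps onto $\prod_i\overline{\Gamma_i}$, the equation
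$u\phi=v\chi$ holds for all $(u,v)\in\Delta\times\Gamma_n$. Taking $u=1$
contradicts the surjectivity of $\chi$.
\end{proof}

\begin{lemma}\label{lem:product}
The group $\Gamma_1\times\cdots\times\Gamma_n$ is $d$-generated if and only if
$\overline{\Gamma_1}\times\cdots\times\overline{\Gamma_n}$ and all the
$\Gamma_i$ are $d$-generated.
\end{lemma}
\begin{proof}
The condition is necessary, because the groups named are quotients. Conversely,
take an epimorphism from a free group of rank $d$ onto
$\prod_i\overline{\Gamma_i}$. By Lemma \ref{lem:gaschutz}, its $i$th component
lifts to an epimorphism onto $\Gamma_i$. Together these lifts define a
homomorphism to $\prod_i\Gamma_i$, which is surjective by
Lemma \ref{lem:subdirect}.
\end{proof}

We turn to a single wreath product. Recall that no symmetric group has a
non-abelian simple quotient.

\begin{lemma}\label{lem:quotients}
If $m\geq2$, then $W\wr S_m$ has abelianisation $W/W'\times C_2$, and it has no
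non-abelian simple quotient.
\end{lemma}
\begin{proof}
The map $(w_i)\sigma\mapsto(w_1\cdots w_mW',\operatorname{sgn}\sigma)$ is an
epimorphism onto $W/W'\times C_2$. On the other hand, the $m$ copies of $W$ in
the base group are conjugate, so every abelian quotient is generated by the
images of one copy and of one transposition. This proves the first claim.

Suppose that $W\wr S_m$ maps onto a non-abelian simple group $S$. The base group
has non-trivial normal image, so it maps onto $S$. The images of the $m$ copies
of $W$ are then normal in $S$ and conjugate to one another, so all of them equal
$S$. As $m\geq2$ and these images commute, $S$ is abelian, a contradiction.
\end{proof}

\begin{lemma}\label{lem:generators}
Let $m,d\geq2$. Then $W\wr S_m$ is $d$-generated in each of the following cases:
\begin{enumerate}[\rm (a)]
\item $W$ is $(d-1)$-generated;
\item $m\geq3$, and $W$ is generated by $d$ elements, one of which has odd
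  order.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $W=\genset{w_1,\ldots,w_d}$, where $w_1=1$ in case (a) and $w_1$ has odd
order in case (b). For $w\in W$, let $\hat w=(1,\ldots,1,w)$ in the base group.
Let $L$ be the subgroup generated by
$$\hat w_1\,(1\ 2),\qquad \hat w_2\,(1\ 2\ \cdots\ m),\qquad
\hat w_3,\ \ldots,\ \hat w_d.$$
In both cases $\hat w_1$ and $(1\ 2)$ commute and have coprime orders, so both
belong to $L$. If $i+1<m$, then $(i\ \ i+1)$ commutes with $\hat w_2$, and so the
second generator conjugates it to $(i+1\ \ i+2)$. Hence $S_m\leq L$. It follows
that $L$ contains every $\hat w_j$, and therefore the whole base group.
\end{proof}

The results so far suffice for the rank of $\ICA(G;A)$. For arbitrary $G$-sets
we have to know exactly when $W\wr S_m$ is $d$-generated.

Fix $m,d\geq2$, a free group $F$ of rank $d$, and an epimorphism
$\theta:F\to S_m$. Through $\theta$, the group $F$ acts on $\{1,\ldots,m\}$. Let
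$F_0$ be the kernel of this action and $F_1$ the stabiliser of $1$. Then $F_1$ is
a maximal subgroup of $F$, and by Schreier's formula it is free of rank
$$e=m(d-1)+1.$$
Choose $t_1=1,t_2,\ldots,t_m\in F$ such that $t_i$ maps $1$ to $i$. A
homomorphism $\psi:F_1\to W$ induces a homomorphism $\psi^*:F\to W\wr S_m$ by
$$f\psi^*=\bigl((t_1ft_{1f}^{-1})\psi,\ldots,(t_mft_{mf}^{-1})\psi\bigr)\,
(f\theta).$$
In particular,
\begin{equation}\label{eq:induced}
f\psi^*=\bigl((t_1ft_1^{-1})\psi,\ldots,(t_mft_m^{-1})\psi\bigr)
\qquad\text{for }f\in F_0.
\end{equation}
We call $\psi$ \emph{full} if $F_0\psi^*=W^m$, or equivalently if $\psi^*$ is
surjective. By \eqref{eq:induced}, a full homomorphism is surjective.

\begin{lemma}\label{lem:full}
The group $W\wr S_m$ is $d$-generated if and only if there is a full
homomorphism $F_1\to W$.
\end{lemma}
\begin{proof}
If $\psi$ is full, then $\psi^*$ maps $F$ onto $W\wr S_m$. Conversely, suppose
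that $W\wr S_m$ is $d$-generated. By Lemma \ref{lem:gaschutz}, $\theta$ lifts to
an epimorphism $\Theta:F\to W\wr S_m$. Let $\gamma(i,f)$ be the $i$th coordinate
of $f\Theta$, so that $\gamma(i,ff')=\gamma(i,f)\gamma(if,f')$. Then
$\psi:f\mapsto\gamma(1,f)$ is a homomorphism on $F_1$. Putting
$u_i=\gamma(1,t_i)$, we obtain
$$(t_ift_{if}^{-1})\psi=u_i\,\gamma(i,f)\,u_{if}^{-1}\qquad\text{for all }
f\in F.$$
Thus $f\psi^*=u(f\Theta)u^{-1}$ with $u=(u_1,\ldots,u_m)$, and $\psi^*$ is
surjective.
\end{proof}

For soluble $W$, the following reduction is due to Lucchini \cite{lucchini}.

\begin{lemma}\label{lem:reduction}
Let $V=\prod_pC_p^{r_p(W)}$. Then $W\wr S_m$ is $d$-generated if and only if
$\rank W\leq e$, the group $V\wr S_m$ is $d$-generated, and $S^{n_S(W)}\wr S_m$
is $d$-generated for every non-abelian simple group $S$.
\end{lemma}
\begin{proof}
If $W\wr S_m$ is $d$-generated, then so are its quotients, and $W$ is an image
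of $F_1$ by Lemma \ref{lem:full}. So the conditions are necessary.

Assume that they hold, and choose full homomorphisms from $F_1$ to $V$ and to
each $S^{n_S(W)}$. By Lemma \ref{lem:hall}(b), they combine to a homomorphism
$\chi:F_1\to\overline W$. The group $F_0\chi^*$ projects onto $V^m$ and onto each
$(S^{n_S(W)})^m$. No two of these groups have a composition factor in common, so
$F_0\chi^*=\overline W^{\,m}$. Thus $\chi$ is full, and in particular surjective.

Since $\rank W\leq e$, Lemma \ref{lem:gaschutz} lifts $\chi$ to an epimorphism
$\psi:F_1\to W$. The subgroup $K=F_0\psi^*$ of $W^m$ maps onto
$\overline W^{\,m}$. By \eqref{eq:induced}, its projection to each coordinate is
$F_0\psi$. This subgroup is normal in $F_1\psi=W$ and maps onto $\overline W$.
It therefore lies in no maximal normal subgroup of $W$, and so it equals $W$. Now
Lemma \ref{lem:subdirect} gives $K=W^m$, so $\psi$ is full.
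\end{proof}

\begin{lemma}\label{lem:count}
Let $S$ be a non-abelian simple group and let $k\geq0$. Then $S^k\wr S_m$ is
$d$-generated if and only if
\begin{align*}
k&\leq h_e(S)-h_d(S)&&\text{when }m\geq3,\\
2k&\leq h_e(S)-h_d(S)-\frac1{2^d-1}\sum_Qh_d(Q)&&\text{when }m=2,
\end{align*}
where $Q$ ranges as in Theorem \ref{th:general}(v).
\end{lemma}
\begin{proof}
Let $\M$ be the set of normal subgroups of $F_1$ with quotient isomorphic to
$S$, so that $|\M|=h_e(S)$. For $M\in\M$, put $M_0=M\cap F_0$. As
$F_1/F_0\cong S_{m-1}$ does not map onto $S$, we have $MF_0=F_1$. Hence
$$F_1/M_0=M/M_0\times F_0/M_0\qquad\text{and}\qquad F_0/M_0\cong S.$$
So $M$ is the centraliser of $F_0/M_0$ in $F_1$, and $M_0$ determines $M$. The
normaliser of $M_0$ in $F$ contains the maximal subgroup $F_1$. We call $M$
\emph{invariant} if this normaliser is $F$. Otherwise it is $F_1$, and $M_0$ has
exactly $m$ conjugates, namely the subgroups $t_i^{-1}M_0t_i$.

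Let $\psi=(\psi_1,\ldots,\psi_k):F_1\to S^k$ be a homomorphism. By
\eqref{eq:induced} and Lemma \ref{lem:hall}(a), $\psi$ is full if and only if
every $\psi_j$ is surjective and the $km$ subgroups
$t_i^{-1}(\ker\psi_j\cap F_0)t_i$ are distinct. By Lemma \ref{lem:full}, it
follows that $S^k\wr S_m$ is $d$-generated if and only if there are $k$
non-invariant members $M$ of $\M$ whose subgroups $M_0$ are pairwise
non-conjugate in $F$.

Suppose that $m\geq3$. Then $F_1$ is its own normaliser in $F$. If $M$ is not
invariant and $M_0'=f^{-1}M_0f$ for some $M'\in\M$ and $f\in F$, then comparing
normalisers gives $F_1=f^{-1}F_1f$. So $f\in F_1$ and $M'=M$. The largest
possible $k$ is therefore the number of non-invariant members of $\M$. If $m=2$,
then $F_0=F_1$ and the non-invariant members fall into conjugate pairs, so the
largest $k$ is half their number. It remains to count the invariant members.

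Let $N$ be a normal subgroup of $F$ with $F/N\cong S$. Then $NF_0=F$, because
$S_m$ does not map onto $S$. So $M=N\cap F_1$ is an invariant member of $\M$,
and $N$ is the centraliser of $F_0/M_0$ in $F$. This accounts for $h_d(S)$
distinct invariant members.

Conversely, let $M$ be invariant and let $N$ be the centraliser of $F_0/M_0$ in
$F$. Then $N$ is normal in $F$ and $N\cap F_1=M$. The normal subgroup $NF_0$
contains $MF_0=F_1$, so it is $F$ or $F_1$. In the first case
$F/N\cong F_0/M_0\cong S$, and $M$ has already been counted. In the second case
$F_1$ is normal in $F$, so $m=2$. Moreover $N=M$, and so $F/M$ is one of the
groups $Q$.

Finally, let $m=2$ and fix $Q$. As $S$ is the only subgroup of index $2$ in $Q$,
each normal subgroup of $F$ with quotient $Q$ lies in exactly one subgroup of
index $2$ in $F$. Those lying in $F_1$ are invariant members of $\M$, and they
belong to the second case. Since $\Aut F$ permutes the $2^d-1$ subgroups of
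index $2$ transitively, there are $h_d(Q)/(2^d-1)$ of them.
\end{proof}

For example, $h_2(A_5)=19$, $h_3(A_5)=1668$ and $h_2(S_5)=57$. So
$A_5^k\wr S_2$ is $2$-generated if and only if $k\leq815$, although the
condition $\rank A_5^k\leq3$ would allow any $k\leq1668$.

\begin{theorem}\label{th:wreath}
Let $W_1,\ldots,W_n$ be finite groups, let $m_1,\ldots,m_n$ be positive
integers, and let $d\geq2$. Then
$$\Gamma=(W_1\wr S_{m_1})\times\cdots\times(W_n\wr S_{m_n})$$
is $d$-generated if and only if conditions {\rm(i)--(v)} of
Theorem \ref{th:general} hold.
\end{theorem}
\begin{proof}
Put $\Gamma_j=W_j\wr S_{m_j}$. By Lemmas \ref{lem:hall} and \ref{lem:quotients},
conditions (i) and (ii) say precisely that $\prod_j\overline{\Gamma_j}$ is
$d$-generated. In view of Lemma \ref{lem:product}, we may assume that they hold,
and we must show that $\Gamma_j$ is $d$-generated if and only if (iii)--(v) hold
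for $j$. If $m_j=1$, there is nothing to prove.

Let $m_j\geq2$ and put $V=\prod_pC_p^{r_p(W_j)}$. By (i), we have
$r_2(W_j)\leq d-1$ and $r_p(W_j)\leq d$ for odd $p$. Thus $V$ is generated by
$d$ elements, one of which has odd order. If $m_j\geq3$, then $V\wr S_{m_j}$ is
$d$-generated by Lemma \ref{lem:generators}(b). In this case the claim follows
from Lemmas \ref{lem:reduction} and \ref{lem:count}.

If $m_j=2$, the same two lemmas give the claim once we know that $V\wr S_2$ is
$d$-generated if and only if $V$ is $(d-1)$-generated. One direction is
Lemma \ref{lem:generators}(a). For the other, the map
$(u,v)\sigma\mapsto uv^{-1}\sigma$ takes $V\wr S_2$ onto the group $V\rtimes S_2$
in which the transposition inverts $V$. Any $d$ generators of this group can be
modified so that exactly one lies outside $V$. That one is an involution
normalising every subgroup of $V$, so the other $d-1$ generate $V$.
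\end{proof}

With Lemma \ref{lem:structure}, this determines the rank of $\Aut_G(X)$. The
answer is particularly simple when no non-abelian simple quotients occur.

\begin{cor}
Suppose that no $W_i$ has a non-abelian simple quotient, as is the case when $G$
is soluble. If $\Aut_G(X)$ is not cyclic, then its rank is the largest of the
numbers
$$2,\qquad r_p(\Aut_G(X)),\qquad
\left\lceil\frac{\rank W_i-1}{m_i}\right\rceil+1,\qquad r_p(W_j)+1,$$
where $p$ is any prime, $i$ is arbitrary, and $m_j=2$.
\end{cor}
\begin{proof}
All the $n_S(W_i)$ vanish, so the inequalities involving them hold
automatically. By Lemma \ref{lem:quotients}, the left-hand sides in (i) are the
numbers $r_p(\Aut_G(X))$. The remaining conditions in Theorem \ref{th:wreath}
give the other terms.
\end{proof}

\section{The rank of $\ICA(G;A)$}\label{section-ica}

In this section $G\neq1$ and $|A|\geq2$. For $H\leq G$, put $W_H=N_G(H)/H$, and
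let $m_H$ be the number of orbits on $A^G$ whose stabilisers are conjugate to
$H$. The first lemma is known \cite{cg3}.

\begin{lemma}\label{lem:orbits}
If $|A|=2$ and $|G:H|=2$, then $m_H=1$. In all other cases $m_H\geq2$.
\end{lemma}
\begin{proof}
The constant functions show that $m_G=|A|\geq2$, so let $H\neq G$. For distinct
$\alpha,\beta\in A$, let $x_{\alpha,\beta}$ take the value $\alpha$ on $H$ and
$\beta$ elsewhere. Its stabiliser is $H$. If $\gamma$ is a third letter, then
$x_{\alpha,\beta}$ and $x_{\alpha,\gamma}$ lie in different orbits. If
$|G:H|\geq3$, then $x_{\alpha,\beta}$ and $x_{\beta,\alpha}$ take the value
$\alpha$ different numbers of times, so they lie in different orbits. In the
remaining case, $H$ is normal, and these two functions are the only non-constant
ones fixed by $H$. They form a single orbit.
\end{proof}

Thus every conjugacy class of subgroups contributes a direct factor to
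$\ICA(G;A)$. The next lemma shows that there are too many factors for the rank of
any one of them to matter.

\begin{lemma}\label{lem:chain}
For every $H\leq G$, we have $\rank W_H\leq c-1$.
\end{lemma}
\begin{proof}
Let $w_1H,\ldots,w_kH$ be a generating set of $W_H$ of least size. Then
$$H<\genset{H,w_1}<\genset{H,w_1,w_2}<\cdots<\genset{H,w_1,\ldots,w_k}.$$
These $k+1$ subgroups have different orders, so no two are conjugate.
\end{proof}

\begin{theorem}\label{th:ica}
The group $\ICA(G;A)$ has the same rank as its abelianisation, namely
$$\max\{s_2+c-\kappa,\ s_3,\ s_5,\ s_7,\ \ldots\}.$$
\end{theorem}
\begin{proof}
Denote the maximum by $d$. By Lemmas \ref{lem:structure} and \ref{lem:orbits},
$\Gamma=\ICA(G;A)$ is the direct product of the $c$ groups
$\Gamma_H=W_H\wr S_{m_H}$, one for each conjugacy class of subgroups. Exactly
$\kappa$ of them have $m_H=1$, and each of those is isomorphic to $C_2$.
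Lemma \ref{lem:quotients} applies to the others. It gives
$r_2(\Gamma)=s_2+c-\kappa$, and $r_p(\Gamma)=s_p$ for odd $p$. Hence
$\Gamma/\Gamma'$ has rank $d$, and $\rank\Gamma\geq d$.

No $\Gamma_H$ has a non-abelian simple quotient. So
$\prod_H\overline{\Gamma_H}$ is an abelian quotient of $\Gamma$, and it is
$d$-generated. Each $\Gamma_H$ maps onto $C_2$, and $G\neq1$, so
$$d\geq r_2(\Gamma)\geq c\geq2.$$
By Lemma \ref{lem:chain}, every $W_H$ is $(d-1)$-generated. Hence every
$\Gamma_H$ is $d$-generated: this is Lemma \ref{lem:generators}(a) if
$m_H\geq2$, and it is clear if $m_H=1$. By Lemma \ref{lem:product}, $\Gamma$ is
$d$-generated.
\end{proof}

Theorem \ref{th:ica} shows that the lower bound stated in \cite{rlr} can be too
large by one. That bound rests on the claim that a product of $n$ non-trivial
symmetric groups, not all of order $2$, needs $n+1$ generators. But
$S_3\times S_3$ is $2$-generated.

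\section{The relative rank of $\End_G(X)$ modulo $\Aut_G(X)$}
\label{section-rel-rank}

The argument of this section is based on the elementary collapsings of
\cite{cr}. Write $G_x$ for the stabiliser of $x\in X$. If $x$ and $y$ lie in
different orbits and $G_x\leq G_y$, let $[x,y]\in\End_G(X)$ be the map that
sends $xg$ to $yg$ for all $g\in G$ and fixes every other point. We call it a
\emph{collapse}. Its \emph{type} is the conjugacy class of the pair $(G_x,G_y)$.

A pair $H\leq K$ of point stabilisers occurs in this way unless $H=K$ and only
one orbit has stabilisers conjugate to $H$. So there are $b(X)-\kappa(X)$ types.

The kernel of $[x,y]$ is the least $G$-invariant equivalence relation containing
$(x,y)$. Its non-singleton classes are the translates of $C=\{y\}\cup xG_y$. The
setwise stabiliser of $C$ is $G_y$, and the smallest stabilisers of points of $C$
are the conjugates of $G_x$ in $G_y$. Hence the kernel of a collapse determines
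its type.

\begin{lemma}\label{lem:lower}
Suppose that $\End_G(X)=\genset{\Aut_G(X),U}$. Then, for each type, some element
of $U$ has the same kernel as a collapse of that type.
\end{lemma}
\begin{proof}
Express a collapse $[x,y]$ as a product of generators, and let $u\in U$ be the
first factor that is not a unit. Then $[x,y]=auf$ with $a\in\Aut_G(X)$ and
$f\in\End_G(X)$, so $\ker(au)\subseteq\ker[x,y]$.

The map $au$ is not surjective, and it sends orbits onto orbits. It therefore
sends two different orbits to the same orbit, and so its kernel contains a pair
of points from different orbits. Up to order, any such pair in $\ker[x,y]$ is
$(xg,yg)$ for some $g\in G$. Hence $\ker(au)=\ker[x,y]$. It follows that
$\ker u=\ker[xa,ya]$, and $[xa,ya]$ has the same type as $[x,y]$.
\end{proof}

\begin{theorem}[Castillo-Ramirez and Ruiz-Medina \cite{cr}]\label{th:rel}
We have $$\rank(\End_G(X):\Aut_G(X))=b(X)-\kappa(X).$$
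\end{theorem}
\begin{proof}
Lemma \ref{lem:lower} gives the lower bound. For the upper bound, let $M$ be
generated by $\Aut_G(X)$ and one collapse of each type.

Let $[x,y]$ and $[x',y']$ have the same type. Since $[xg,yg]=[x,y]$ for all
$g\in G$, we may assume that $G_x=G_{x'}$ and $G_y=G_{y'}$. Then there is an
isomorphism $xG\cup yG\to x'G\cup y'G$ taking $x$ to $x'$ and $y$ to $y'$. The
complements of these two sets contain equally many orbits of each isomorphism
type, so it extends to some $a\in\Aut_G(X)$. As $[x',y']=a^{-1}[x,y]a$, the
monoid $M$ contains every collapse.

We show that every $f\in\End_G(X)$ lies in $M$, by induction on the number of
points that $f$ moves. This is clear if $f$ is a unit. Otherwise some orbit $xG$
is disjoint from the image of $f$. Let $f'$ fix $xG$ pointwise and agree with
$f$ elsewhere. Then $f'$ moves fewer points than $f$, and $f=f'\,[x,xf]$. So
$f\in M$.
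\end{proof}

Theorem \ref{th:general} now follows from \eqref{eq:split},
Lemma \ref{lem:structure}, and Theorems \ref{th:wreath} and \ref{th:rel}. For
$X=A^G$, Lemma \ref{lem:orbits} gives $b(X)=b$ and $\kappa(X)=\kappa$. So
Theorem \ref{th:main} follows from \eqref{eq:split} and Theorems \ref{th:ica}
and \ref{th:rel}.

In particular, we obtain the rank in all the cyclic cases that were left open in
\cite{cg1}.

\begin{cor}
Let $n\geq2$ and $|A|\geq2$. Write $\tau(n)$ for the number of divisors of $n$
and $\tau_2(n)$ for the number of even divisors. Then
$$\rank\CA(C_n;A)=\tau(n)+\tau_2(n)+\sum_{k\mid n}\tau(k)-2\kappa,$$
where $\kappa=1$ if $|A|=2$ and $n$ is even, and $\kappa=0$ otherwise.
\end{cor}
\begin{proof}
Here $c=\tau(n)$ and $b=\sum_{k\mid n}\tau(k)$, and $s_p$ is the number of
divisors of $n$ that are divisible by $p$. Since $s_p<c\leq s_2+c-\kappa$ for
every $p$, the maximum in Theorem \ref{th:main} is its first term.
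\end{proof}

\section{Problems}

The generating sets of least size found above depend on Gasch\"utz's lemma,
which asserts that suitable lifts exist without naming them. The local rules of
the generators are of independent interest. It is shown in \cite{cg2} that every
generating set of $\CA(G;A)$ contains an automaton whose minimal memory set is
the whole of $G$.

\begin{prob}
Give explicit local rules for a generating set of $\CA(G;A)$ of least size. How
few of the generators can have minimal memory set equal to $G$?
\end{prob}

The collapses of Section \ref{section-rel-rank} are idempotents. This suggests
looking at the singular part of the monoid on its own.

\begin{prob}
Find the ranks of the ideals of $\End_G(X)$, and the least number of idempotents
needed to generate its idempotent-generated subsemigroup.
\end{prob}

Finally, one may replace the acting group by a monoid. An act over a monoid need
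not be a disjoint union of cyclic acts, so both Lemma \ref{lem:structure} and the
description of the collapses would have to be changed.

\begin{prob}
Find the rank of the monoid of cellular automata over a finite monoid and a
finite alphabet.
\end{prob}

\end{document}
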